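\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\RR}{\mathbb R}
\newcommand{\vol}{\mu_g}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Lie}{\mathcal L}

\title[A Direct Proof of Geodesic Completeness]{A Direct Proof of Geodesic
Completeness for Sobolev Metrics on Smooth Probability Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Right-invariant Sobolev metrics on the diffeomorphisms of a closed $d$-manifold
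induce Riemannian metrics on its smooth probability densities. Bauer, Joshi,
and Modin proved that the geodesic equation of the induced metric of order $k$
is locally well-posed for $k\geq0$ and globally well-posed for $k>d/2$, with a
smooth solution map. They deduce this from the well-posedness theory for
geodesics on groups of Sobolev diffeomorphisms. Here we give a short proof that
does without that theory. A single Picard iteration, estimated in supremum
norms along characteristics, yields existence, regularity, and smooth
dependence together, on a time interval that depends only on the supremum of
the initial momentum. Completeness then follows from conservation of energy.
A few more lines give completeness at the critical order $k=d/2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Optimal transport and information geometry each supply a Riemannian metric on
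the probability densities of a closed manifold: the \emph{Otto metric}
\cite{Ot2001} and the \emph{Fisher--Rao metric}. For both, a geodesic can leave
the class of smooth positive densities in finite time. Bauer, Joshi, and Modin
\cite{BJM2017} introduced a family of Sobolev type metrics of order $k$, and
proved that these are \emph{geodesically complete} when $k$ exceeds half the
dimension.

Their proof has two layers. The first is geometric. The densities are the base
of a principal bundle whose total space is the diffeomorphism group, by a
result of Hamilton \cite{Ha1982} based on the Nash--Moser theorem, and
geodesics are lifted horizontally to that group. The second layer is the local
and global well-posedness of the lifted equation, known as \emph{EPDiff}. It
carries the analysis, and it is quoted from the literature. The proofs found
there follow Ebin and Marsden \cite{EbMa1970}: one completes the group to a
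Hilbert manifold, shows that the geodesic spray is smooth on the completion,
continues its integral curves for all time, and returns to smooth maps by a
no-loss-no-gain theorem.

In this paper both layers are replaced by one elementary argument, which rests
on three observations.
\begin{itemize}
\item The momentum is transported by the velocity, and the velocity has one
more bounded derivative than the momentum. Hence the estimates for the
iteration close in supremum norms, using only the Leibniz rule.
\item The estimate for each derivative of the momentum is linear once those of
lower order are bounded. Hence all derivatives exist on one time interval,
which is determined by the supremum of the momentum.
\item The same estimates hold for data depending on parameters, if a parameter
derivative is counted as two space derivatives. Hence smooth dependence needs
no estimates of its own.
\end{itemize}
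No manifold of mappings, bundle, or spray appears. Besides calculus and flows
of vector fields on a compact manifold, we use only linear elliptic theory and
the Sobolev embedding theorem. The transport of momentum and the use of the
energy are well known; the closest earlier argument is that of Mumford and
Michor \cite{MM2013}, which is discussed with other related work in
Section~\ref{sec:transport}.

\subsection{Summary of main result}\label{sub:summary}
Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension
$d$, with volume form $\vol$. We write $P^\infty(M)$ for the positive smooth
functions of integral one, and $C^\infty_0(M)$ for the smooth functions of
integral zero. Let $\Delta$ be the (non-positive) Laplacian on vector fields.
In the model case, the geodesic equation of \cite{BJM2017} is
\begin{equation}\label{eq:model}
 \rho_t+\divv(\rho u)=0,\qquad
 p_t+u\cdot\nabla p=0,\qquad
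 (1-\Delta)^{k+1}u=\rho\nabla p .
\end{equation}
The first and third equations determine $p$ from $\rho_t$ up to a constant,
and the metric assigns to $\rho_t$ the squared length $\int_M p\,\rho_t\,\vol$.

\begin{theorem}[Bauer, Joshi, and Modin]\label{thm:model}
Suppose that $k>d/2$. For all $(\rho_0,p_0)\in P^\infty(M)\times C^\infty_0(M)$
the following hold.
\begin{enumerate}
\item The system \eqref{eq:model} has exactly one smooth solution on
$\RR\times M$ with $\rho(0)=\rho_0$ and $p(0)=p_0$.
\item The function $\rho(t)$ stays in $P^\infty(M)$.
\item At each time, $\rho(t)$, $u(t)$, and $p(t)$ are smooth functions of
$(\rho_0,p_0)$ in the Fr\'echet topology, and so is the mean-free part of $p(t)$.
\end{enumerate}
In particular, the metric is geodesically complete.
\end{theorem}

We prove the general form of this result, which is the main theorem of
\cite{BJM2017}, as Theorem~\ref{thm:main}. There $(1-\Delta)^{k+1}$ is replaced
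by any positive symmetric elliptic operator of the same order, and local
well-posedness holds for all $k\geq0$. In Section~\ref{sub:critical} we add the
case $k=d/2$, which \cite{BJM2017} does not cover.

\section{Smooth maps and inertia operators}
This section collects the two general facts that we need. Throughout, $\nabla$
is the Levi-Civita connection, $\pair{\cdot,\cdot}$ is the $L^2$ inner product,
and $C$, $C_r$ are constants that may change from line to line.

\subsection{Smooth maps between Fr\'echet spaces}
Let $E$ and $F$ be Fr\'echet spaces and let $U\subset E$ be open. As in
\cite{Ha1982}, a map $f\colon U\to F$ is \emph{smooth} if its iterated
directional derivatives $D^jf\colon U\times E^j\to F$, $j\geq0$, exist and are
continuous. A \emph{smooth family} is a smooth map defined on an open subset of
a Euclidean space. Thus a smooth family in $C^\infty(M)$ is a function that is
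jointly smooth in the parameter and the point of $M$. The next criterion is
standard \cite[\S12]{BGN2004}, \cite{KM1997}; we recall its proof.

\begin{lemma}\label{lem:families}
If $f\colon U\to F$ takes smooth families to smooth families, then $f$ is smooth.
\end{lemma}

\begin{proof}
Affine families show that the derivatives
\[
 D^jf(z)(h_1,\dots,h_j)=\partial_{\tau_1}\cdots\partial_{\tau_j}\big|_{\tau=0}
 f(z+\tau_1h_1+\dots+\tau_jh_j)
\]
exist. Letting $z,h_1,\dots,h_j$ depend on one more parameter, we see that
$D^jf$ is continuous along smooth curves. Now let $w_i\to w$ in $U\times E^j$.
Take bump functions $0\leq\chi_i\leq1$ with disjoint supports in $(0,\infty)$
and $\chi_i(1/i)=1$. Pass to a subsequence that lies in a convex neighborhood
of $w$ in $U\times E^j$, and converges so fast that
$c(s)=w+\sum_i\chi_i(s)(w_i-w)$ converges uniformly with all derivatives. Then
$c$ is a smooth curve with $c(1/i)=w_i$ and $c(0)=w$, so
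$D^jf(w_i)\to D^jf(w)$ along the subsequence. As $U\times E^j$ is metrizable,
$D^jf$ is continuous.
\end{proof}

\subsection{Inertia operators}
Fix $k\geq0$. An \emph{inertia operator} is an elliptic operator $A$ of order
$2k+2$ on vector fields, symmetric in $L^2$, with $\pair{Au,u}>0$ for $u\neq0$.
It may be a differential operator, as in \cite{BJM2017}, or a classical
pseudo-differential operator, such as a non-integer power of $1-\Delta$.

We use the following textbook facts on a classical pseudo-differential operator
$P$ of order $\ell$ on a closed manifold; see \cite[\S8]{Sh2001} and
\cite[Ch.~XI]{Ta1981}.
\begin{enumerate}
\item[(E1)] $P\colon W^{s,q}\to W^{s-\ell,q}$ is bounded for $s\in\RR$ and
$1<q<\infty$. Here $W^{s,q}$ is the Bessel potential Sobolev space, and
$H^s=W^{s,2}$.
\item[(E2)] If $P$ is elliptic and symmetric, then $\ker P$ consists of smooth
sections, and $P\colon H^s/\ker P\to H^{s-\ell}\cap(\ker P)^\perp$ is an
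isomorphism for all $s$. If $\ker P=0$, then $P^{-1}$ is a classical
pseudo-differential operator of order $-\ell$.
\end{enumerate}
In particular, $A$ is invertible. For a one-form $m$, with $g$-dual vector
field $m^\sharp$, we put
\[
 Km=A^{-1}m^\sharp .
\]

\begin{lemma}\label{lem:elliptic}
For smooth one-forms $m$, smooth vector fields $u$, and integers $r\geq0$,
\begin{align}
 \norm{Km}_{C^{r+1}}&\leq C_r\norm{m}_{C^r},\label{eq:gain}\\
 \norm{u}_{H^{k+1}}^2&\leq C\pair{Au,u}.\label{eq:coercive}
\end{align}
\end{lemma}

\begin{proof}
Take $q>d$. Then $K$ maps $C^r\subset W^{r,q}$ boundedly into
$W^{r+2,q}\subset C^{r+1}$, which is \eqref{eq:gain}. The Cauchy--Schwarz
inequality for the form $\pair{A\,\cdot,\cdot}$ gives, for every smooth vector
field $v$,
\[
 \pair{u,v}^2\leq\pair{Au,u}\pair{v,A^{-1}v}
 \leq C\pair{Au,u}\norm{v}^2_{H^{-k-1}} ,
\]
and \eqref{eq:coercive} follows by duality.
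\end{proof}

\section{Transport of momentum}\label{sec:transport}
In this section we solve the equation satisfied by the momentum $m=\rho\,dp$.
For a time-dependent vector field $u$ and one-form $m$, set
\begin{equation}\label{eq:T}
 \Tcal_um=m_t+\Lie_um+(\divv u)\,m
 =(\partial_t+\nabla_u)m+m(\nabla u)+(\divv u)\,m ,
\end{equation}
where $m(\nabla u)$ is the one-form $w\mapsto m(\nabla_wu)$. Since $d$ commutes
with $\Lie_u$,
\begin{equation}\label{eq:leibniz}
 \Tcal_u(\rho\,dp)=\bigl(\rho_t+\divv(\rho u)\bigr)\,dp
 +\rho\,d\bigl(p_t+u\cdot\nabla p\bigr).
\end{equation}
Systems such as \eqref{eq:model} therefore lead to the EPDiff equation
\begin{equation}\label{eq:epdiff}
 \Tcal_{Km}\,m=0 .
\end{equation}

Much is known about \eqref{eq:epdiff}. Misio\l{}ek and Preston \cite{MP2010}
treated Sobolev metrics of integer order by the method of Ebin and Marsden.
Bauer, Bruveris, Cismas, Escher, and Kolev \cite{BBCEK2020} extended the method
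to pseudo-differential inertia operators. Bruveris and Vialard \cite{BrVi2017},
and in greater generality Bauer, Harms, and Michor \cite{BHM2025}, proved
completeness for strong right-invariant metrics. These arguments all need the
metric or its spray to be smooth on a group of Sobolev diffeomorphisms.

Two works are closer to ours. Mumford and Michor \cite{MM2013}, who credit the
result to Trouv\'e and Younes \cite{TY2005}, use the transport of momentum to
write \eqref{eq:epdiff} as an ordinary differential equation for $C^1$
diffeomorphisms of $\RR^d$. They continue its solutions by bounding $\nabla u$
by the energy, and we take this last step from them. Their construction uses an
explicit differentiable Green's function and assumes $k\geq(d+1)/2$ in our
notation; local solutions of higher regularity are obtained there from separate
Sobolev estimates. Chae and Liu \cite{CL2012} estimate the momentum directly in
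Eulerian variables, and obtain local existence and a blow-up criterion on
$\RR^d$ for $k=0$. Finally, the scheme of Proposition~\ref{pro:local}, with
bounds in high norms and convergence in a low norm, is classical for hyperbolic
systems \cite[Ch.~2]{Ma1984}.

\subsection{Linear transport with parameters}
Let $\Lambda$ be a closed ball in a Euclidean space, possibly a single point.
In the rest of this section, all fields depend on a parameter
$\lambda\in\Lambda$ and are jointly smooth in all their variables.

Given $u$ on a time interval containing $0$, let $\varphi$ be its flow and
$\psi=\varphi^{-1}$. Since $M$ is compact, both exist on the whole interval,
and they are smooth in $(t,\lambda,x)$. The linear equations
\[
 \rho_t+\divv(\rho u)=0,\qquad p_t+u\cdot\nabla p=0,\qquad \Tcal_um=0
\]
say that $\varphi^*(\rho\,\vol)$, $\varphi^*p$, and $\varphi^*(m\otimes\vol)$
are constant in time. Their unique solutions are thus
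\begin{equation}\label{eq:transport}
 \rho=\Jac(\psi)\,\rho_0\circ\psi,\qquad p=p_0\circ\psi,\qquad
 m=\Jac(\psi)\,\psi^*m_0 .
\end{equation}

At a fixed time, we measure a tensor field $S$ by the norms
\[
 \norm{S}_r=\max_{2\abs{\alpha}+j\leq r}\ \sup_{\Lambda\times M}\,
 \abs{\partial_\lambda^\alpha\nabla^jS},\qquad r=0,1,2,\dots
\]
The weight $2$ compensates for the fact that $K$ gains no derivative in
$\lambda$. As $K$ commutes with $\partial_\lambda$, the estimate
\eqref{eq:gain} gives
\begin{equation}\label{eq:K}
 \norm{Kn}_r+\norm{\nabla Kn}_r\leq C_r\norm{n}_r
\end{equation}
for one-forms $n$, with constants independent of $\Lambda$.

\begin{lemma}\label{lem:estimates}
Let $m$ and $n$ be one-forms such that $\Tcal_um=0$, where $u=Kn$. Then, for
$t\geq0$ and $r\geq1$,
\begin{align}
 \norm{m(t)}_0&\leq\norm{m(0)}_0
 \exp\Bigl((d+1)\int_0^t\norm{\nabla u}_0\,d\tau\Bigr),\label{eq:sup}\\
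 \norm{m(t)}_r&\leq\norm{m(0)}_r+C_r\int_0^t
 \bigl(\norm{n}_0\norm{m}_r+\norm{n}_r\norm{m}_{r-1}\bigr)\,d\tau .\label{eq:high}
\end{align}
If $(\tilde m,\tilde n)$ is a second such pair and $\tilde m(0)=m(0)$, then
\begin{equation}\label{eq:diff}
 \norm{(m-\tilde m)(t)}_0\leq C\int_0^t
 \bigl(\norm{n}_0\norm{m-\tilde m}_0+\norm{\tilde m}_1\norm{n-\tilde n}_0\bigr)\,d\tau .
\end{equation}
For $t<0$ the same holds with the integrals taken over $[t,0]$.
\end{lemma}

\begin{proof}
The operator $\partial_t+\nabla_u$ is the covariant derivative along the flow
lines of $u$. Hence every tensor field $S$ satisfies
\begin{equation}\label{eq:char}
 \norm{S(t)}_0\leq\norm{S(0)}_0+\int_0^t\norm{(\partial_t+\nabla_u)S}_0\,d\tau ,
\end{equation}
and likewise for $t<0$. If $S$ is a one-form, \eqref{eq:T} bounds the integrand
by $(d+1)\norm{\nabla u}_0\norm{S}_0+\norm{\Tcal_uS}_0$. With $S=m$,
Gronwall's inequality gives \eqref{eq:sup}. With $S=m-\tilde m$ we have
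$\Tcal_uS=\Lie_v\tilde m+(\divv v)\tilde m$ for $v=K(\tilde n-n)$, and
\eqref{eq:K} gives \eqref{eq:diff}.

For \eqref{eq:high}, let $2\abs{\alpha}+j\leq r$ and
$S=\partial_\lambda^\alpha\nabla^jm$. Apply $\partial_\lambda^\alpha\nabla^j$
to $\Tcal_um=0$. By the Leibniz rule, $(\partial_t+\nabla_u)S$ is a finite sum
of contractions of fixed smooth tensors with products
\[
 \partial_\lambda^\beta\nabla^au\otimes\partial_\lambda^\gamma\nabla^bm,
 \qquad \beta+\gamma=\alpha,\quad a+b\leq j+1,\quad(\gamma,b)\neq(\alpha,j+1).
\]
Indeed, the only term with $(\gamma,b)=(\alpha,j+1)$ is $\nabla_uS$ up to the
order of the covariant derivatives, and reordering them produces curvature
terms with fewer derivatives of $m$. There are two cases.
\begin{itemize}
\item If $2\abs{\beta}+a\leq1$, then $\beta=0$, $a\leq1$, and $b\leq j$. By
\eqref{eq:K}, the product is bounded by $C\norm{n}_0\norm{m}_r$.
\item If $2\abs{\beta}+a\geq2$, then $2\abs{\gamma}+b\leq r-1$. Since
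$\beta\leq\alpha$ and $a\leq j+1$, \eqref{eq:K} bounds the product by
$C_r\norm{n}_r\norm{m}_{r-1}$.
\end{itemize}
Inserting these bounds in \eqref{eq:char} proves \eqref{eq:high}.
\end{proof}

\subsection{Local solutions}
By \eqref{eq:K} there is a constant $C_*>0$, depending only on $(M,g)$ and $A$,
with $(d+1)\norm{\nabla Kn}_0\leq C_*\norm{n}_0$. For $R>0$ put
\[
 T_R=\frac{\log 2}{2C_*R}.
\]

\begin{proposition}\label{pro:local}
If $\norm{m_0}_0\leq R$, then \eqref{eq:epdiff} has a solution with $m(0)=m_0$
that is smooth on $[-T_R,T_R]\times\Lambda\times M$. On any time interval, two
smooth solutions that agree at one time are equal.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:diff}, with $n=m$ and $\tilde n=\tilde m$,
and Gronwall's inequality. For existence, put $m^{(0)}(t)=m_0$ and use
\eqref{eq:transport} to solve successively
\begin{equation}\label{eq:picard}
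 \Tcal_{Km^{(i)}}\,m^{(i+1)}=0,\qquad m^{(i+1)}(0)=m_0,\qquad\abs{t}\leq T_R .
\end{equation}
We write the estimates for $t\geq0$; those for $t\leq0$ are the same.

First we bound the iterates. If $\norm{m^{(i)}}_0\leq2R$ on the interval, then
\eqref{eq:sup} gives $\norm{m^{(i+1)}}_0\leq R\exp(2C_*RT_R)=2R$. So this bound
holds for all $i$. Next let $r\geq1$, and suppose that
$\norm{m^{(i)}(t)}_{r-1}\leq B$ for all $i$ and $t$. By \eqref{eq:high}, the
function $y_N=\max_{i\leq N}\norm{m^{(i)}}_r$ satisfies
\[
 y_N(t)\leq\norm{m_0}_r+2C_rB\int_0^ty_N\,d\tau ,
\]
so $y_N\leq\norm{m_0}_r\exp(2C_rBT_R)$ for every $N$. By induction, the iterates
are uniformly bounded in each norm $\norm{\cdot}_r$. Moreover,
\eqref{eq:picard} has the form $\partial_tm^{(i+1)}=Q(m^{(i)},m^{(i+1)})$ with
$Q$ bilinear and $\norm{Q(n,m)}_r\leq C_r\norm{n}_r\norm{m}_{r+1}$.
Differentiating this repeatedly in $t$, we find that every derivative of
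$m^{(i)}$ in $(t,\lambda,x)$ is bounded independently of $i$.

Now let $\delta_i=\norm{m^{(i+1)}-m^{(i)}}_0$. By \eqref{eq:diff}, the bounds
just obtained, and Gronwall's inequality,
$\delta_i(t)\leq C\int_0^t\delta_{i-1}\,d\tau$ with $C$ independent of
$i\geq1$. Hence $\delta_i(t)\leq3R\,(Ct)^i/i!$, and the iterates converge
uniformly. By the Arzel\`a--Ascoli theorem they converge with all derivatives.
Passing to the limit in \eqref{eq:picard} gives the solution.
\end{proof}

\section{Sobolev metrics on densities and their geodesics}
We now return to densities. Given an inertia operator $A$ and
$\rho\in P^\infty(M)$, let
\[
 L_\rho p=-\divv\bigl(\rho A^{-1}(\rho\nabla p)\bigr).
\]
The metric of order $k$ studied in \cite{BJM2017} is
\begin{equation}\label{eq:metric}
 \bar G_\rho(\sigma,\sigma)=\pair{L_\rho^{-1}\sigma,\sigma},\qquad
 \sigma\in C^\infty_0(M)=T_\rho P^\infty(M).
\end{equation}
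Its \emph{geodesics} are the smooth curves that are critical for the energy
$\frac12\int\bar G_\rho(\rho_t,\rho_t)\,dt$ on compact time intervals, with
fixed endpoints. The next lemma serves only to define \eqref{eq:metric} and to
vary the energy. Its invertibility argument is that of \cite[\S5]{BJM2017}.

\begin{lemma}\label{lem:L}
The operator $L_\rho\colon C^\infty(M)/\RR\to C^\infty_0(M)$ is an isomorphism.
If $\rho$ and $\sigma$ are smooth families, then so is $L_\rho^{-1}\sigma$.
\end{lemma}

\begin{proof}
The principal symbol $a$ of $A$ is positive definite, as $A$ is positive and
elliptic. Thus $L_\rho$ is symmetric and elliptic of order $-2k$, with
principal symbol $\rho^2g(a^{-1}\xi^\sharp,\xi^\sharp)>0$. Its kernel consists
of the constants, because
$\pair{L_\rho p,p}=\pair{A^{-1}(\rho\nabla p),\rho\nabla p}$. By (E2), it maps
$H^s/\RR$ isomorphically onto the mean-free functions in $H^{s+2k}$, for every
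$s$. As an operator between these Hilbert spaces, $L_\rho$ is a continuous
quadratic function of $\rho\in C^\infty(M)$, so its inverse is smooth in
$\rho$. Both claims follow, since $s$ is arbitrary.
\end{proof}

We can now prove the theorem of \cite{BJM2017} in its general form.

\begin{theorem}[Main result]\label{thm:main}
Let $A$ be an inertia operator of order $2k+2$ with $k\geq0$, and let $\bar G$
be the metric \eqref{eq:metric}.
\begin{enumerate}
\item The geodesics of $\bar G$ are the first components of the smooth curves
$(\rho,p)$ in $P^\infty(M)\times C^\infty(M)/\RR$ that satisfy
\begin{equation}\label{eq:geodesic}
 \rho_t+\divv(\rho u)=0,\qquad p_t+u\cdot\nabla p=0,\qquad
 u=A^{-1}(\rho\nabla p).
\end{equation}
\item Each initial value $(\rho_0,p_0)$ determines a unique maximal smooth
solution of \eqref{eq:geodesic}, defined on an open interval $J\ni0$. The set
of $(t,\rho_0,p_0)$ with $t\in J$ is open, and $(\rho(t),p(t))$ is a smooth
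function on this set.
\item If $k>d/2$, then $J=\RR$ for every initial value, so $\bar G$ is
geodesically complete.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:constants}
In $C^\infty(M)/\RR$, the second equation means $p_t+u\cdot\nabla p=c(t)$, and
subtracting $\int_0^tc\,d\tau$ from $p$ makes the right side zero. It therefore
suffices to prove (2) and (3) with $p\in C^\infty(M)$ and with
\eqref{eq:geodesic} holding exactly. By \eqref{eq:transport}, the sign and the
integral of $\rho$ are preserved, so we may also let $(\rho_0,p_0)$ range over
the whole Fr\'echet space $F=C^\infty(M)\times C^\infty(M)$. This form of the
result contains Theorem~\ref{thm:model}, because $u$ and the mean-free part of
$p$ are smooth functions of $(\rho,p)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\rho(s,t)$ be a variation with fixed endpoints, and put
$\sigma=\partial_s\rho$. Let $p=L_\rho^{-1}\rho_t$, which is smooth by
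Lemma~\ref{lem:L}; this relation is the first equation in
\eqref{eq:geodesic}. Then
\[
 \tfrac12\bar G_\rho(\rho_t,\rho_t)
 =\pair{p,\rho_t}-\tfrac12\pair{\rho\nabla p,A^{-1}(\rho\nabla p)} .
\]
When we differentiate in $s$, the terms containing $\partial_sp$ add up to
$\pair{\partial_sp,\rho_t-L_\rho p}=0$. So the first variation of the energy is
\[
 \int\bigl(\pair{p,\sigma_t}-\pair{\sigma,u\cdot\nabla p}\bigr)\,dt
 =-\int\pair{\sigma,\,p_t+u\cdot\nabla p}\,dt .
\]
Every smooth mean-free $\sigma$ that vanishes at the endpoints arises, from the
variation $\rho+s\sigma$. Hence $\rho$ is a geodesic exactly when
$p_t+u\cdot\nabla p$ is constant in space.

\smallskip
(2) We work in the setting of Remark~\ref{rem:constants}. If $(\rho,p)$ solves
\eqref{eq:geodesic}, then $m=\rho\,dp$ solves \eqref{eq:epdiff} by
\eqref{eq:leibniz}. The initial value thus determines $u=Km$ by
Proposition~\ref{pro:local}, and then $\rho$ and $p$ by \eqref{eq:transport}.
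This proves uniqueness.

For existence, consider the open set
\[
 U_R=\{(\rho,p)\in F\mid\sup\nolimits_M\abs{\rho\,dp}<R\}.
\]
Let $(\rho_0,p_0)\in U_R$ depend smoothly on $\lambda\in\Lambda$. Take the
solution $m$ of Proposition~\ref{pro:local} with $m_0=\rho_0\,dp_0$, put
$u=Km$, and define $\rho$ and $p$ by \eqref{eq:transport}. The three formulas
in \eqref{eq:transport} give $\rho\,dp=m$. So $(\rho,p)$ solves
\eqref{eq:geodesic}, and it is smooth in $(t,\lambda,x)$. We obtain a solution
map
\[
 \Phi\colon(-T_R,T_R)\times U_R\to F,\qquad
 \Phi_t(\rho_0,p_0)=(\rho(t),p(t)),
\]
which takes smooth families to smooth families. By Lemma~\ref{lem:families} it
is smooth.

By uniqueness, local solutions glue to a maximal one, on an open interval $J$.
Given $t\in J$, choose $R$ such that this solution lies in $U_R$ between the
times $0$ and $t$, and an integer $N>\abs{t}/T_R$. The $N$-fold composition
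$(\tau,z)\mapsto(\Phi_{\tau/N})^N(z)$ is then defined and smooth near
$(t,(\rho_0,p_0))$. It is the value at time $\tau$ of the solution starting at
$z$, which proves (2).

\smallskip
(3) Since $[u,u]=0$, we have $(\Lie_um)(u)=\Lie_u(m(u))$. The symmetry of $A$
and \eqref{eq:epdiff} therefore give
\[
 \frac12\frac{d}{dt}\pair{Au,u}=\int_Mm_t(u)\,\vol
 =-\int_M\divv\bigl(m(u)\,u\bigr)\,\vol=0 .
\]
By \eqref{eq:coercive} it follows, for any $k\geq0$, that
\begin{equation}\label{eq:energy}
 \sup_{t\in J}\norm{u(t)}_{H^{k+1}}<\infty .
\end{equation}
If $k>d/2$, then $H^{k+1}\subset C^1$, so $\norm{\nabla u}_0$ is bounded on
$J$. By \eqref{eq:sup}, on each bounded part of $J$ the solution stays in a
single set $U_R$. From every time in that part it extends by the fixed amount
$T_R$ in both directions. Hence $J$ has no finite endpoint.
\end{proof}

\subsection{Completeness at the critical order}\label{sub:critical}
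At $k=d/2$ the embedding $H^{k+1}\subset C^1$ fails, but only by a logarithm,
and \eqref{eq:sup} can absorb this loss. The device is due to Brezis and
Gallouet \cite{BG1980}; see also \cite{BW1980}. On the circle, global existence
for EPDiff at the critical order was proved by Preston and Washabaugh
\cite{PW2018} and by Bauer, Kolev, and Preston \cite{BKP2020}. The recent
account in \cite{BHPV2026} lists the critical case only in dimension one, and
we know of no earlier proof for $d\geq2$.

\begin{proposition}
Part \textup{(3)} of Theorem~\ref{thm:main} also holds for $k=d/2$.
\end{proposition}

\begin{proof}
For a tensor field $f$ on $M$ and $\kappa\geq e$,
\[
 \norm{f}_0\leq C\bigl(\sqrt{\log\kappa}\,\norm{f}_{H^{d/2}}
 +\kappa^{-1}\norm{f}_{H^{d/2+1}}\bigr).
\]
To see this, localize to charts, split $\int\abs{\hat f}\,d\xi$ at
$\abs{\xi}=\kappa$, and apply the Cauchy--Schwarz inequality to both parts. We
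take $f=\nabla u$ and $\kappa=e+\norm{m}_0$. The norm $\norm{f}_{H^{d/2}}$ is
bounded on $J$ by \eqref{eq:energy}, and (E1) gives
\[
 \norm{f}_{H^{d/2+1}}\leq C\norm{u}_{H^{2k+2}}\leq C\norm{m}_{L^2}\leq C\kappa .
\]
Thus $y=\log(e+\norm{m}_0)\geq1$ satisfies
$\norm{\nabla u}_0\leq C\sqrt y\leq Cy$. By \eqref{eq:sup},
$y(t)\leq y(0)+C\abs{\int_0^ty\,d\tau}$. Gronwall's inequality now bounds
$\norm{m}_0$ on bounded parts of $J$, and $J=\RR$ follows as before.
\end{proof}

\end{document}
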